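\documentclass{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\curr}[1]{[\![{#1}]\!]}
\newcommand{\defl}{\mathrel{\mathop:}=}

\title[Irregular and undecidable minimal fillings]{Irregular and undecidable minimal fillings in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct polyhedral cycles in $\ell^n_\infty$ all of whose mass minimizing integral fillings are nowhere $C^1$ on an open set. This answers a question of Z\"ust and rules out partial regularity for the Ambrosio-Kirchheim mass. We also show that no algorithm decides whether a rational polyhedral cycle has a given filling volume.
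\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question: Suppose $S$ is a polyhedral cycle in a finite dimensional normed space. Is the least mass of an integral current with boundary $S$ attained by a reasonably regular surface?

The central case is $\ell^n_\infty$, that is, $\R^n$ with the maximum norm. This space is injective, so the least mass is Gromov's filling volume \cite{G} of $S$ as a metric space. Filling problems in general metric spaces can be approximated by polyhedral problems in $\ell^n_\infty$, see \cite[\S2]{Z2}.

In Euclidean space, minimizers are smooth in the interior outside a set of codimension two \cite{Alm}. In Hilbert spaces they are smooth on a dense open set \cite{ADS}. For other norms one cannot expect that \emph{every} minimizer is regular. For instance, the graph of any $1$-Lipschitz function is a shortest curve in $\ell^2_\infty$. But in this example the straight segment is a minimizer too.

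In his work on the filling area conjecture, Z\"ust \cite{Z2} found explicit polyhedral minimizers in $\ell^3_\infty$ and $\ell^4_\infty$. He asked in \cite[Question~1.2]{Z2} whether every polyhedral $(m-1)$-cycle in $\ell^n_\infty$ bounds a polyhedral chain of least mass, and noted that this holds for $m=1$ and $m=n$.

The filling problems that are best understood are those in which a $1$-Lipschitz map certifies minimality. Here Lipschitz-volume rigidity determines the minimizers as metric spaces. The following is a special case of \cite[Theorem~1.2]{Z1}, which extends results of \cite{BCS} and \cite{DNP}.

\begin{prop}
\label{prop:rigidity}
Let $Q \subset \R^m$ be a Euclidean cube, $X$ a complete metric space, $T \in \bI_m(X)$ and $\mu$ a Euclidean rigid Finsler volume. Suppose $f : \spt(T) \to Q$ is $1$-Lipschitz, $f_\# T = \curr Q$, $f(\spt(\partial T)) \subset \partial Q$ and $\bM^\mu(T) \leq |Q|$. Then $f$ is an isometry and $T = (f^{-1})_\#\curr Q$.
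\end{prop}

Our main result shows that even for problems certified by a $1$-Lipschitz map, all minimizers can be irregular. We write $\bM$ for the mass of Ambrosio and Kirchheim \cite{AK}. The infimum of $\bM(T)$ over all integral, respectively normal, currents with $\partial T = S$ is denoted by $\Fill_\Z(S)$, respectively $\Fill_\R(S)$.

\begin{thm}
\label{thm:irregular}
Let $m \geq 6$ and $n = 2m+14$. There is a polyhedral $(m-1)$-cycle $S$ in $\ell^n_\infty$ with rational vertices and coefficients $\pm1$ such that $\Fill_\Z(S) = \Fill_\R(S)$ and the following holds.
\begin{enumerate}[$\qquad$(1)]
\item If $T$ is an integral current of least mass with $\partial T = S$, then $\spt(T)\setminus\spt(S)$ contains a nonempty relatively open set, no point of which has a neighborhood in $\spt(T)$ that is a $C^1$-submanifold.
\item Every polyhedral chain $P$ with real coefficients and $\partial P = S$ satisfies $\bM(P) > \Fill_\Z(S)$.
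\end{enumerate}
\end{thm}

Thus \cite[Question~1.2]{Z2} has a negative answer. Moreover, the partial regularity theorem of \cite{ADS} fails in $\ell^n_\infty$, even if one is allowed to choose the minimizer.

The same construction shows that no general procedure can solve these filling problems exactly.

\begin{thm}
\label{thm:undecidable}
There is a rational number $V$ such that no algorithm decides, for a given polyhedral $12$-cycle $S$ in $\ell^{49}_\infty$ with rational vertices and integer coefficients, whether $\Fill_\Z(S) = V$. The same is true for $\Fill_\R$.
\end{thm}

If the norm may be chosen, then irregularity occurs already for surfaces, and simultaneously for all the usual definitions of area. These include the Hausdorff measure and the mass $\bM$.

\begin{thm}
\label{thm:surfaces}
There is a finite dimensional normed space $X$ and a closed polygon $S$ in $X$ with the following property. For every Euclidean rigid $2$-dimensional Finsler volume $\mu$, the mass $\bM^\mu$ attains its minimum among integral currents with boundary $S$, and every minimizer satisfies conclusion (1) of Theorem~\ref{thm:irregular}.
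\end{thm}

Nowhere $C^1$ critical points of variational problems are known from convex integration \cite{MS}. In the present examples the irregular objects are absolute minimizers, and no regular minimizer exists.

We outline the proofs. A \emph{monotone system} is a finite set of linear inequalities for the partial derivatives of a vector valued function, with piecewise constant right-hand sides. Such systems can express a functional equation of Takagi type (Lemma~\ref{lem:takagi}). They can also express that a Turing machine does not halt (Lemma~\ref{lem:turing}). The main step is Proposition~\ref{prop:realization}, which realizes every monotone system as a filling problem in $\ell^n_\infty$.

As in \cite[\S3]{Z2}, a Lipschitz graph is minimizing if all minors of its derivative are at most $1$ in absolute value. This bounds the derivative of each coordinate. The difficulty is that the coordinates of $\ell^n_\infty$ are independent of each other, so a filling has no evident reason to respect linear relations that hold on its boundary. We add variables and let the unknown function act on them by volume preserving maps. Then certain determinants are extremal almost everywhere, and Stokes' theorem carries the linear relations from the boundary to the whole filling.

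We do not settle \cite[Question~1.2]{Z2} for $2 \leq m \leq 5$, and the filling area conjecture itself is not decided here.

\section{Preliminaries}

Throughout, $|\Omega|$ is the Lebesgue measure of $\Omega$, and $t_+ \defl \max(t,0)$. A function is called PL if it is continuous and piecewise affine with finitely many polyhedral pieces.

\subsection{Metric currents}

We use the currents of \cite{AK}, with $\bN_m$ and $\bI_m$ denoting normal and integral currents. If $T$ has finite mass and $\varphi_1,\dots,\varphi_m$ are $1$-Lipschitz, then
\begin{equation}
\label{eq:density}
T(f,\varphi_1,\dots,\varphi_m) = \int f\tau\, d\|T\|
\end{equation}
for a Borel function $\tau$ with $|\tau| \leq 1$. We call $\tau$ the density of $(\varphi_1,\dots,\varphi_m)$. Currents are alternating in the $\varphi_i$ and obey the product and chain rules \cite[Theorem~3.5]{AK}.

The nearest point retraction of $\ell^n_\infty$ onto a cube, defined coordinatewise, is $1$-Lipschitz. Together with the compactness and closure theorems of \cite{AK}, this shows that $\Fill_\Z(S)$ and $\Fill_\R(S)$ are attained by compactly supported currents whenever $S$ is a polyhedral cycle.

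\subsection{Finsler mass}

An $m$-dimensional Finsler volume $\mu$ equips every $m$-dimensional normed space with a Haar measure. It is required to be standard on Euclidean spaces and not to increase under linear contractions. It induces a mass $\bM^\mu$ on rectifiable currents, which does not increase under $1$-Lipschitz maps. The volume $\mu$ is \emph{Euclidean rigid} if every volume preserving linear contraction onto a Euclidean space is an isometry. The Busemann-Hausdorff, Gromov-mass-star and inscribed Riemannian volumes have this property, see \cite[\S2.2]{Z1}.

On rectifiable currents, $\bM$ is induced by the Gromov-mass-star volume. For a flat piece in $\ell^n_\infty$ this is the largest Lebesgue measure of a coordinate projection, see \cite[\S9]{AK} and \cite[\S2.2]{Z2}.

Let $\Omega \subset \R^m$ be a compact polyhedron that is the closure of its interior. For a Lipschitz map $F : \Omega \to \R^{n-m}$, the graph $G_F \defl (\id,F)_\#\curr\Omega$ is an integral current in $\ell^n_\infty$. Its boundary depends only on $F|_{\partial\Omega}$. By the description of $\bM$ above,
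\begin{equation}
\label{eq:graphmass}
\bM(G_F) = |\Omega| \quad \text{if all minors of $DF$ lie in $[-1,1]$ almost everywhere.}
\end{equation}
Minors of order one are included here. The next lemma is a converse. As in \cite[Proposition~3.1]{Z1}, the idea is to differentiate the push-forward of a coordinate function.

\begin{lem}
\label{lem:graph}
Let $F_0 : \Omega \to \R^{n-m}$ be Lipschitz, $S \defl \partial G_{F_0}$, and let $\pi : \ell^n_\infty \to \R^m$ be the projection onto the first $m$ coordinates. Then $\Fill_\R(S) \geq |\Omega|$. Suppose that $T \in \bN_m(\ell^n_\infty)$ has compact support, $\partial T = S$ and $\bM(T) = |\Omega|$.
\begin{enumerate}
\item $\pi_\#\|T\|$ is the Lebesgue measure on $\Omega$. Let $(\nu_\xi)_{\xi\in\Omega}$ be the corresponding disintegration of $\|T\|$, and let $(\xi,F(\xi))$ be the barycenter of $\nu_\xi$.
\item $F$ has a Lipschitz representative with $F = F_0$ on $\partial\Omega$ and $|\partial_jF_a| \leq 1$ for all $j$ and $a$.
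\item If $T$ is polyhedral, then $F$ is PL.
\item If $T$ is integral, then $T = G_F$. In this case the compactness of the support follows from the other assumptions.
\end{enumerate}
\end{lem}

We call $F$ the \emph{barycenter map} of $T$.

\begin{proof}
Write points of $\ell^n_\infty$ as $(\xi,\zeta)$. If $T$ has compact support and $\partial T = S$, then $\pi_\# T = \curr\Omega$ by the constancy theorem. So the density $\tau_0$ of $(\xi_1,\dots,\xi_m)$ satisfies $|\Omega| = \int\tau_0\,d\|T\| \leq \bM(T)$. After a retraction onto a large cube, this lower bound holds for all $T$. In case of equality, $\tau_0 = 1$ almost everywhere and (1) follows.

Let $\tau_{ja}$ be the density of the tuple obtained by replacing $\xi_j$ with $\zeta_a$, and set $h(\xi) \defl \int\tau_{ja}\,d\nu_\xi \in [-1,1]$. For $\eta \in C^\infty_c(\R^m)$, the cycle $T - G_{F_0}$ vanishes on $(1,\xi_1,\dots,\eta(\xi)\zeta_a,\dots,\xi_m)$, where the modified entry takes the place of $\xi_j$. By the product and chain rules this reads
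\[
\int_\Omega (F_a - F_{0,a})\,\partial_j\eta + \int_\Omega (h - \partial_jF_{0,a})\,\eta = 0 \ .
\]
Hence $F - F_0$, extended by zero, has bounded distributional derivatives on $\R^m$. It is therefore Lipschitz and vanishes on $\partial\Omega$. Since $\partial_jF_a = h$, this proves (2).

If $T$ is polyhedral, write it as a combination of nonoverlapping simplices. As $\tau_0 = 1$, each of them is the graph of an affine map over its projection. So $F$ is a finite sum of affine maps multiplied by characteristic functions of simplices. This gives (3).

If $T$ is integral, then $\tau_0 = 1$ means that $\pi$ preserves orientation and volume on almost every tangent plane. By the area formula, the multiplicities of $T$ in almost every fiber over $\Omega$ add up to $1$. Thus $\nu_\xi$ is a Dirac measure and $T$ is concentrated on the graph of $F$. Together with $\pi_\#T = \curr\Omega$ this yields $T = G_F$.

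By (2), all such graphs lie in the interior of a fixed cube $K$. If the support of $T$ is not assumed to be compact, we apply this to the retraction of $T$ onto $K$. It follows that the restriction of $T$ to the interior of $K$ is such a graph. This restriction already has mass $|\Omega|$, so it is equal to $T$.
\end{proof}

\subsection{Monotone systems}

Let $Q = [-a,a]^d$ with $a$ a positive integer.

\begin{defi}
A \textbf{monotone system} with $q$ unknowns is a finite family $(\ell_r,c_r)_{r=1}^p$ of linear forms $\ell_r$ on $\R^q$ and PL functions $c_r$ on $\R^d$. A \textbf{solution on $Q$} is a Lipschitz map $u : Q \to \R^q$ with $u = 0$ on $\partial Q$ such that every $c_r - \ell_r\circ u$ is nondecreasing in each variable. The solution is \textbf{global} if this remains true on $\R^d$ when $u$ is extended by zero.
\end{defi}

It is convenient to describe systems by local rules. A \emph{clock} in direction $e_i$ for a closed set $P \subset \R^d$ is a PL function $\rho$ with two properties: it is constant on every segment in $P$ parallel to $e_i$, and $\partial_i\rho \geq 1$ almost everywhere outside $P$. We use two kinds of clocks.

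If $P = \bigcap_b\{h_b \leq 0\}$ for finitely many affine functions with $\partial_ih_b \neq 0$, we take
\begin{equation}
\label{eq:clock}
\rho \defl \sum_b \frac{(h_b)_+}{\partial_ih_b} \ .
\end{equation}
If $P = \{\alpha \leq x_i \leq \beta\}$ for PL functions $\alpha,\beta$ of the other variables, we take $\rho \defl (x_i - \max(\alpha,\beta))_+ - (\alpha - x_i)_+$.

A \emph{rule} is a condition of the form
\[
\partial_i(\ell\circ u) \leq \kappa \quad \text{on } P \ ,
\]
where $\ell$ is linear, $\kappa \in \R$ and $P$ has a clock in direction $e_i$. It means that $\ell\circ u - \kappa x_i$ is nonincreasing on every segment in $P$ parallel to $e_i$. An equation $\partial_i(\ell\circ u) = \kappa$ counts as two rules.

\begin{lem}
\label{lem:rules}
Given $p$ rules and $\Lambda > 0$, there is a monotone system $(\ell_r,c_r)_{r=1}^p$ with the following properties. Every $\Lambda$-Lipschitz map that vanishes outside $Q$ and obeys the rules on $\R^d$ is a global solution. Every solution on $Q$ obeys the rules within $Q$.
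\end{lem}

\begin{proof}
To a rule with clock $\rho$ we associate the pair $(\ell,c)$ with
\[
c \defl \kappa x_i + K\rho + K'\sum_{j\neq i}x_j \ ,
\]
where $K \geq \|\ell\|\Lambda + |\kappa|$ and $K' \geq \|\ell\|\Lambda + K\Lip(\rho)$ are integers. Then $\partial_ic = \kappa$ along the segments in $P$ parallel to $e_i$. Almost everywhere we have $\partial_ic \geq \|\ell\|\Lambda$ outside $P$, and $\partial_jc \geq \|\ell\|\Lambda$ for $j \neq i$. Both claims follow.
\end{proof}

Our first system forces a function of Takagi-Landsberg type, see \cite{AKa} for background. Let $\tau(t) \defl |2t-1|$ and
\[
G(t) \defl \sum_{j\geq0}3^{-j}\bigl(\tau^j(|t|) - 1\bigr) \quad \text{for } |t| \leq 1 \ , \qquad G(t) \defl 0 \quad \text{for } |t| \geq 1 \ ,
\]
where $\tau^j$ is the $j$th iterate. Then $G$ is even and $3$-Lipschitz, and
\begin{equation}
\label{eq:takagi}
G(t) = t - 1 + \tfrac13G(2t-1) \quad \text{for } t \in [0,1] \ .
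\end{equation}
The Lipschitz constants of the terms are summable, so the right derivative of $G$ at $0$ is $1 - \sum_{j\geq1}(2/3)^j = -1$.

Let $t_0 \in (0,1)$ be a dyadic rational with denominator $2^\nu$ in lowest terms. Near $t_0$, the iterates $\tau^j$ with $j < \nu$ are affine and $\tau^\nu(t) = 2^\nu|t-t_0|$. Hence $G$ is the sum of an affine function and $3^{-\nu}G(2^\nu|t-t_0|)$ near $t_0$. So $G$ has a corner at every dyadic rational in $(0,1)$.

\begin{lem}
\label{lem:takagi}
Let $d = q = 2$ and $Q = [-6,6]^2$. There are $16$ rules with rational data and clocks of the form \eqref{eq:clock} such that:
\begin{enumerate}
\item Some Lipschitz map vanishing outside $Q$ obeys the rules on $\R^2$.
\item If $u$ is Lipschitz and obeys the rules within $Q$, then $u_1(x) - G(x_2)$ is constant on $[1,4]\times[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
The rules are the following eight equations.
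\[
\begin{array}{lll}
\text{(R1)} & \partial_2u_1 = 0 & \text{on } \{x_1 \leq x_2 \leq 4+x_1\}, \\
\text{(R2)} & \partial_2u_1 = 0 & \text{on } \{2 \leq x_2 \leq 4-x_1\}, \\
\text{(R3)} & \partial_1u_1 = 0 & \text{on } \{4-x_2 \leq x_1 \leq x_2-4\}, \\
\text{(R4)} & \partial_1u_1 = 0 & \text{on } \{x_2 \leq x_1 \leq 4\}, \\
\text{(R5)} & \partial_2u_2 = 0 & \text{on } \{(x_1+1)/2 \leq x_2 \leq 4\}, \\
\text{(R6)} & \partial_1u_2 = 0 & \text{on } \{2x_2-1 \leq x_1 \leq 4\}, \\
\text{(R7)} & \partial_1(u_1-u_2) = 0 & \text{on } \{2|x_2-3|-1 \leq x_1 \leq 1\}, \\
\text{(R8)} & \partial_2(u_1-\frac13u_2) = 1 & \text{on } \{|x_1-3| \leq x_2 \leq 1\}.
\end{array}
\]
Each set is a convex polygonal region with no side parallel to the direction of differentiation. So \eqref{eq:clock} applies.

For (1) define
\[
u_1 \defl \begin{cases} G(\min(x_1,x_2)) & \text{if } x_2 \leq 4, \\ G(\max(|x_1|,x_2-4)) & \text{if } x_2 \geq 4, \end{cases} \qquad u_2 \defl G(\min(x_1,2x_2-1)) \ .
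\]
These functions are Lipschitz. They satisfy (R1) to (R7) by inspection, and (R8) by \eqref{eq:takagi}. Multiply both by $\min(1,6-\max(x_1,x_2))_+$, so that they vanish outside $Q$. This preserves the rules: on the part of each region where $\max(x_1,x_2) > 5$, the function appearing in the rule was already zero.

For (2) put $f(t) \defl u_1(t,3)$ for $|t| \leq 1$, and let $t \in [0,1]$. Using (R1), (R3) and (R2) in turn,
\[
f(t) = u_1(t,4+t) = u_1(-t,4+t) = f(-t) \ .
\]
By (R1) and (R4), $f(t) = u_1(t,t) = u_1(x_1,t)$ for all $x_1 \in [1,4]$. By (R7) there is a constant $C$ with $u_2(\cdot,3) = f + C$ on $[-1,1]$. Then (R6) and (R5) give
\[
u_2(3,t) = u_2(2t-1,t) = u_2(2t-1,3) = f(2t-1) + C \ .
\]
Now (R8) shows that $f(t) - t - \frac13f(\tau(t))$ is constant on $[0,1]$. By \eqref{eq:takagi}, the function $\varphi \defl f - G$ differs from $\frac13\varphi\circ\tau$ by a constant on $[0,1]$. So its oscillation is at most a third of itself, and $\varphi$ is constant.
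\end{proof}

The second system uses the simulation of Turing machines by planar PL maps, which is due to Moore \cite{Mo} and Koiran, Cosnard and Garzon \cite{KCG}. We recall the form that is needed.

Fix a universal machine with two symbols. A configuration in state $j$ is encoded as a point $(3j+\alpha,\beta)$, where $\alpha$ and $\beta$ lie in the middle third Cantor set and record the two halves of the tape. One step of the machine acts by a rational affine map on each of finitely many disjoint rectangles, determined by the state and the leading digits.

After extending and rescaling, we obtain a rational PL map $\Phi : I \to I$ of $I \defl [0,1]^2$, a rational rectangle $H \subset I$ for the halting state, and $\delta > 0$. Each input is encoded by a computable rational point $p_0 \in I$. If the machine halts, the orbit of $p_0$ meets $H$. Otherwise the orbit stays at distance at least $\delta$ from $H$.

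\begin{lem}
\label{lem:turing}
Let $d = 5$, $q = 6$ and $Q = [-2,2]^5$. There is $\Lambda > 0$ such that for every input one can compute $28$ rules with rational data and the following properties.
\begin{enumerate}
\item If the machine does not halt, some $\Lambda$-Lipschitz map vanishing outside $Q$ obeys the rules on $\R^5$.
\item If the machine halts, no Lipschitz map vanishing on $\partial Q$ obeys the rules within $Q$.
\end{enumerate}
The linear forms and constants in the rules do not depend on the input, and the clocks are uniformly Lipschitz.
\end{lem}

\begin{proof}
Write $x = (x_0,p,p') \in \R\times\R^2\times\R^2$ and $u = (v,w,\zeta_1,\dots,\zeta_4)$. Fix a rational $\lambda \in (0,1]$ with $\lambda\Lip(\Phi) \leq 1$. The first eight rules are, for $i = 1,2$,
\begin{equation}
\label{eq:independent}
\partial_{p_i'}v = 0 \text{ on } \{0 \leq p_i' \leq 1\} \ , \qquad \partial_{p_i}w = 0 \text{ on } \{0 \leq p_i \leq 1\} \ .
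\end{equation}
Define polyhedra $Y_j \subset I\times I$ and linear forms $L_j$ by
\begin{align*}
Y_1 &\defl \{(p,p) : p \in I\} \ , & L_1 &\defl v - w \ , \\
Y_2 &\defl \{(p,\Phi(p)) : p \in I\} \ , & L_2 &\defl \lambda w - v \ , \\
Y_3 &\defl \{(p,p) : p \in H\} \ , & L_3 &\defl -v \ , \\
Y_4 &\defl \{(p_0,p_0)\} \ , & L_4 &\defl v \ .
\end{align*}
Let $\rho_j(p,p')$ be the $\ell_\infty$-distance to $Y_j$, which is a PL function. Set $b_3 \defl (1-\rho_3)_+$ and $b_j \defl 0$ for $j \neq 3$. For each $j$ we add the five rules
\begin{equation}
\label{eq:test}
\begin{aligned}
\partial_0\zeta_j &\leq 0 && \text{on } \{-2 \leq x_0 \leq -\rho_j\} \ , \\
\partial_0(\zeta_j - L_j) &= -1 && \text{on } \{0 \leq x_0 \leq b_j\} \ , \\
\partial_0(\zeta_j - L_j) &= 0 && \text{on } \{b_j \leq x_0 \leq 2\} \ .
\end{aligned}
\end{equation}

Suppose that $u$ vanishes on $\partial Q$ and obeys the rules within $Q$. On the hyperplane $x_0 = 0$, the rules \eqref{eq:test} give $\zeta_j = b_j + L_j$, and $\zeta_j \leq 0$ on $Y_j$. By \eqref{eq:independent}, $v = g(p)$ and $w = g'(p')$ on $\{0\}\times I\times I$ for some functions $g$ and $g'$. The four inequalities then say that
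\[
g \leq g' \ , \qquad \lambda g'\circ\Phi \leq g \ , \qquad g \geq 1 \text{ on } H \ , \qquad g(p_0) \leq 0 \ .
\]
If $\Phi^\nu(p_0) \in H$, then $g(p_0) \geq \lambda^\nu > 0$, which is impossible. This proves (2).

Assume now that the machine does not halt. Put
\[
g(p) \defl \sup_{\nu\geq0}\lambda^\nu\bigl(1 - \delta^{-1}\dist(\Phi^\nu(p),H)\bigr)_+ \ .
\]
This function is $\delta^{-1}$-Lipschitz and satisfies the four inequalities above with $g' = g$. Extend it to $\R^2$ by the retraction onto $I$. Let $\vartheta(t) \defl (1-\dist(t,[0,1]))_+$ and
\[
\Theta \defl (1-|x_0|)_+\,\vartheta(p_1)\vartheta(p_2)\vartheta(p_1')\vartheta(p_2') \ .
\]
Then $v \defl \Theta g(p)$ and $w \defl \Theta g(p')$ satisfy \eqref{eq:independent}.

The function $f_j \defl b_j + L_j|_{x_0=0}$ is supported in $[-2,2]^4$ and nonpositive on $Y_j$. So $(f_j)_+ \leq K\min(1,\rho_j)$ for a constant $K$ independent of the input. Define
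\[
\zeta_j \defl \begin{cases} (b_j - x_0)_+ + L_j & \text{if } x_0 \geq 0, \\ ((f_j)_+ + Kx_0)_+ - (1+x_0)_+(-f_j)_+ & \text{if } x_0 \leq 0. \end{cases}
\]
Both expressions equal $f_j$ at $x_0 = 0$. For $x_0 \leq -\rho_j$, the first term in the second line vanishes and the remaining term is nonincreasing in $x_0$. Hence \eqref{eq:test} holds. All these functions vanish outside $Q$, and their Lipschitz constants are bounded independently of the input. This proves (1).
\end{proof}

\section{Proof of the main theorems}

We first cut off translations in a volume preserving way. In (3) below it is essential that the first alternative holds exactly, because the estimates that follow have no room for error where $\chi$ is close to $1$. The proof is a variant of the classical method of generating functions.

\begin{lem}
\label{lem:cutoff}
Let $k \geq 2$ and $W,\eta > 0$. There is a compact set $C \subset \R^k$ and a family of maps $\Psi_w = (\Psi_w',\Psi_w'') : \R^k \to \R^{k-1}\times\R$, smooth in the point and in the parameter $w \in \R^{k-1}$, $|w| \leq W$, such that:
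\begin{enumerate}
\item $\det D\Psi_w = 1$ and $\|D\Psi_w - \id\| \leq \eta$.
\item $\Psi_w(z) = z + (w,0)$ if $|z| \leq W$, and $\Psi_w(z) = z$ if $z \notin C$ or $w = 0$.
\item $\|\partial_w\Psi''\| \leq \eta$, and at every point either $\partial_w\Psi' = \chi\,\id$ for some $\chi \in [0,1]$, or $\|\partial_w\Psi'\| \leq \eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z = (\sigma,t)$. Choose smooth compactly supported functions as follows: $\alpha : \R^{k-1} \to [0,1]$ equals $1$ on the unit ball, $b : (-1,1) \to [0,1]$ equals $1$ on $[-\frac12,\frac12]$, and $\beta : (1,2) \to \R$ has integral $1$.

For small $\omega \in \R^{k-1}$, the equation $\zeta = \sigma + \alpha(\sigma)b(t)\omega$ has a unique solution
\[
\sigma = \zeta - \gamma(\zeta,t,\omega)\,\omega \ , \qquad \gamma(\zeta,t,\omega) \defl \alpha(\sigma)b(t) \ .
\]
The function $\gamma$ is smooth and compactly supported in $(\zeta,t)$. Let $\Gamma(\zeta,\omega) \defl \int_\R\gamma\,dt$. For a large number $N$ define
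\[
g(\zeta,t,w) \defl \gamma\Bigl(\frac{\zeta}{N^3},\frac tN,\frac{w}{N^3}\Bigr) - \frac1N\,\beta\Bigl(\frac{t}{N^2}\Bigr)\Gamma\Bigl(\frac{\zeta}{N^3},\frac{w}{N^3}\Bigr) \ .
\]
Then $\int_\R g\,dt = 0$, so $h \defl \int_{-\infty}^tg$ is compactly supported in $(\zeta,t)$, uniformly in $w$. All first derivatives of $g$ are $O(N^{-1})$. The gradient $\nabla_\zeta h$ and all its first derivatives are $O(N^{-2})$. Consider
\[
P_w(\zeta,t) \defl (\zeta - gw,\,t) \ , \qquad \tilde P_w(\zeta,t) \defl (\zeta,\,t - w\cdot\nabla_\zeta h) \ .
\]
Both maps are the identity outside a compact set, and their derivatives differ from the identity by $O(N^{-1})$. Both have Jacobian $1 - w\cdot\nabla_\zeta g$. So for large $N$ they are diffeomorphisms, and $\Psi_w \defl \tilde P_w\circ P_w^{-1}$ satisfies (1) and the second part of (2).

For $t \leq N^2$, the term containing $\beta$ vanishes, and therefore
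\[
\Psi_w'(\sigma,t) = \sigma + \alpha(\sigma/N^3)\,b(t/N)\,w \ .
\]
This gives the first alternative in (3). For $t \geq N^2$, both $g$ and its derivatives are $O(N^{-1})$. Differentiating $\sigma = \zeta - gw$ at fixed $(\sigma,t)$ then gives $\partial_w\Psi' = O(N^{-1})$. Since $\partial_w\Psi'$ is bounded in both cases, $\partial_w\Psi'' = O(N^{-2})$. This proves (3).

Finally, for large $N$ we have $g = b(t/N)$ whenever $|\zeta| \leq 3W$ and $t \leq N^2$. So $\nabla_\zeta h = 0$ there, and the first part of (2) follows.
\end{proof}

For $k \geq 3$ fix a rational matrix $R \in \mathrm{SO}(k)$ with no zero entry. For example, take $(\delta_{ij} - 2/k)_{ij}$ and change the sign of one row. A minor of an orthogonal matrix has absolute value $1$ only if the matrix maps the corresponding coordinate subspaces onto each other. Hence there is $\theta < 1$ such that
\begin{equation}
\label{eq:theta}
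\text{all minors of $R$ of order $1,\dots,k-1$ lie in $[-\theta,\theta]$.}
\end{equation}

\begin{prop}
\label{prop:realization}
Let $(\ell_r,c_r)_{r=1}^p$ be a monotone system with $q \geq 1$ unknowns on $Q \subset \R^d$, and let $\Lambda > 0$. Put
\[
k \defl q+2 \ , \qquad m \defl d+k \ , \qquad n \defl m+k+p \ , \qquad B \defl [-1,1]^k \ .
\]
There are a polyhedron $\Omega \subset \R^m$ containing $Q\times B$, a number $\epsilon > 0$ and a PL map $\partial\Omega \to \R^{k+p}$ whose graph $S$, regarded as a cycle in $\ell^n_\infty$, has the following properties.
\begin{enumerate}[$\qquad$(a)]
\item If the system has a global $\Lambda$-Lipschitz solution, then $\Fill_\Z(S) = \Fill_\R(S) = |\Omega|$.
\item Suppose $T \in \bN_m(\ell^n_\infty)$ has compact support, $\partial T = S$ and $\bM(T) = |\Omega|$. Let $F = (A,Z) : \Omega \to \R^k\times\R^p$ be its barycenter map. Then for every $s \in B$,
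\[
u^s(x) \defl \epsilon^{-1}\bigl(A_i(x,s) - (Rs)_i\bigr)_{i=2}^{q+1}
\]
is a solution on $Q$.
\end{enumerate}
The polyhedron $\Omega$ and the number $\epsilon$ are rational. They depend only on $Q$, $\Lambda$, the forms $\ell_r$ and a bound for $\Lip(c_r)$. If the system is rational, then $S$ is rational and can be computed from the $c_r$.
\end{prop}

\begin{proof}
We use coordinates $(x,s) \in \R^d\times\R^k$ on $\R^m$.

\emph{The cycle.} Recall that $Q = [-a,a]^d$. Let $M \defl (d+1)a$ and $Q' \defl [-2M,2M]^d$. Let $y(x)$ be the number $x_1+\dots+x_d$, truncated to the interval with endpoints $\pm(M - \frac12\|x\|_\infty)_+$. Then $y$ is PL, it vanishes outside the interior of $Q'$, and
\[
y = x_1+\dots+x_d \ \text{ on } Q \ , \qquad -\tfrac12 \leq \partial_jy \leq 1 \ \text{ almost everywhere} \ .
\]
Set $W \defl \sqrt k + \max|y| + 1$. Take $\Psi$ and $C$ from Lemma~\ref{lem:cutoff}, for a small $\eta > 0$ that is fixed below along with a small rational $\epsilon > 0$. Choose a rational cube $B'$ whose interior contains $B$ and $R^{-1}C$, and put
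\[
\Omega \defl (Q\times B) \cup \bigl(Q'\times(B'\setminus\operatorname{int}B)\bigr) \ .
\]

Let $u : \R^d \to \R^q$ be any $\Lambda$-Lipschitz map that vanishes outside $Q$. We assume that $\epsilon\Lambda\operatorname{diam}(Q) \leq 1$, so that $w(x) \defl (y(x),\epsilon u(x)) \in \R^{k-1}$ has norm at most $W$. Define $F_u = (A,Z)$ by
\begin{align}
\label{eq:defA}
A(x,s) &\defl \Psi_{w(x)}(Rs) \ , \\
\label{eq:defZ}
Z_r(x,s) &\defl A_1 + \epsilon\,\ell_r(A_2,\dots,A_{q+1}) - \epsilon^2c_r(x) \ .
\end{align}
The boundary of $\Omega$ is contained in the union of $(Q'\setminus\operatorname{int}Q)\times B$ and $\partial(Q'\times B')$. By Lemma~\ref{lem:cutoff}(2), we have $A = Rs + y(x)e_1$ on the first set and $A = Rs$ on the second. So $F_u|_{\partial\Omega}$ is PL and does not depend on $u$. We let $S$ be its graph, that is, $S \defl \partial G_{F_0}$. Note that $\partial Q\times B \subset \partial\Omega$.

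By Lemma~\ref{lem:cutoff}(1) and \eqref{eq:defZ}, for every $u$ and $r$,
\begin{equation}
\label{eq:dets}
\det D_s(A_1,A_2,\dots,A_k) = \det D_s(Z_r,A_2,\dots,A_k) = 1 \ .
\end{equation}

\emph{Proof of (a).} Let $u$ be a global $\Lambda$-Lipschitz solution. By \eqref{eq:graphmass} and Lemma~\ref{lem:graph}, it suffices to show that all minors of $DF_u$ lie in $[-1,1]$.

We call the rows belonging to $A_1,Z_1,\dots,Z_p$ \emph{leading}. Let $R_i$ be the $i$th row of $R$. For $v \in [-\frac12,1]^d$, let $N(v)$ be the matrix whose leading rows all equal $(v,R_1)$, and whose row $A_i$ equals $(0,R_i)$ for $i \geq 2$.

A minor of $N(v)$ with two leading rows is zero. Consider a minor with at most one leading row. If it contains no $x$-column, it is a minor of $R$ up to sign. If it contains an $x$-column, it is either zero or $\pm v_j$ times a minor of $R$ of order at most $k-1$, possibly of order zero. So by \eqref{eq:theta}, all minors of $N(v)$ lie in $[-\theta,\theta]$ apart from two exceptional types:
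\begin{enumerate}[(i)]
\item the entries in a leading row and an $x$-column,
\item the minors formed by all $s$-columns, one leading row and the rows $A_2,\dots,A_k$.
\end{enumerate}
Choose $\delta_0 \in (0,\frac12)$ such that the nonexceptional minors of any matrix lie in $(-1,1)$, provided its entries are $\delta_0$-close to those of some $N(v)$.

Consider a point where $y$, $u$ and the $c_r$ are differentiable. Let $\chi$ be as in the first alternative of Lemma~\ref{lem:cutoff}(3) if that alternative holds, and put $\chi \defl 0$ otherwise. By \eqref{eq:defA} and \eqref{eq:defZ},
\[
DF_u = N(\chi\nabla y) + O(\eta+\epsilon) \ .
\]
The implied constant depends only on the dimensions, $\Lambda$, the $\ell_r$ and a bound for $\Lip(c_r)$. We fix $\eta$ and $\epsilon$ so small that the error is less than $\delta_0$ in each entry and $\epsilon^2\Lip(c_r) \leq 1$.

The nonexceptional minors of $DF_u$ then lie in $(-1,1)$. Those of type (ii) are $\pm1$ by \eqref{eq:dets}. Those of type (i) are at least $-\frac12-\delta_0 > -1$, and in the second alternative they are at most $\delta_0$. In the first alternative, $\partial_{x_j}A_1 = \chi\partial_jy \leq 1$, and
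\begin{align*}
\partial_{x_j}Z_r &= \chi\,\partial_jy + \epsilon^2\chi\,\partial_j(\ell_r\circ u - c_r) - \epsilon^2(1-\chi)\,\partial_jc_r \\
&\leq \chi + (1-\chi)\,\epsilon^2\Lip(c_r) \leq 1
\end{align*}
because $u$ is a global solution. This proves (a).

\emph{Proof of (b).} Denote the coordinates of $\ell^n_\infty$ by $(x,s,a,z)$, where now $a \in \R^k$ and $z \in \R^p$. For Lipschitz functions $f$ and $\varphi$ put
\[
T_\varphi(f) \defl T(f,x_1,\dots,x_d,\varphi,a_2,\dots,a_k) \ .
\]
Up to sign, $T_\varphi(1)$ is the value of $\partial T = S$ on $(\varphi,x_1,\dots,x_d,a_2,\dots,a_k)$. In particular it can be computed with $G_{F_0}$ in place of $T$. By \eqref{eq:dets} we obtain
\[
T_{a_1}(1) = T_{z_r}(1) = |\Omega| = \bM(T) \ .
\]
The corresponding densities in \eqref{eq:density} are at most $1$, so they equal $1$ almost everywhere. Thus
\begin{equation}
\label{eq:tight}
T_{a_1}(f) = T_{z_r}(f) = \int f\,d\|T\| \quad \text{for all } f \ .
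\end{equation}
Consider the function
\[
\Delta \defl z_r - a_1 - \epsilon\,\ell_r(a_2,\dots,a_{q+1}) + \epsilon^2c_r(x) \ .
\]
It vanishes on $\spt(S)$ by \eqref{eq:defZ}. We have $T_\varphi = 0$ for $\varphi = \ell_r(a_2,\dots,a_{q+1})$, because $T$ is alternating. The same holds for $\varphi = c_r(x)$, by the chain rule and smooth approximation of $c_r$. Together with \eqref{eq:tight} this shows that $T_\Delta = 0$.

Since $\Delta^2a_1$ vanishes on $\spt(S)$, the product rule gives
\[
0 = T_{\Delta^2a_1}(1) = T_{a_1}(\Delta^2) + 2\,T_\Delta(\Delta a_1) = \int\Delta^2\,d\|T\| \ .
\]
So $\Delta = 0$ on $\spt(T)$. As $\Delta$ is affine on each fiber over $\Omega$, the barycenter map $F = (A,Z)$ of $T$ satisfies \eqref{eq:defZ} on all of $\Omega$.

Fix $s \in B$. By Lemma~\ref{lem:graph}(2), $A(x,s) = Rs + (x_1+\dots+x_d)e_1$ for $x \in \partial Q$. In particular $u^s = 0$ on $\partial Q$. The function
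\[
x \mapsto A_1(x,s) - (Rs)_1 - (x_1+\dots+x_d)
\]
vanishes on $\partial Q$. It is nonincreasing in $x_1$, again by Lemma~\ref{lem:graph}(2). Hence it vanishes on $Q$. Now \eqref{eq:defZ} shows that
\[
x_1+\dots+x_d - Z_r(x,s) = \epsilon^2\bigl(c_r(x) - \ell_r(u^s(x))\bigr) + \mathrm{const} \quad \text{for } x \in Q \ .
\]
The left-hand side is nondecreasing in each variable, since $|\partial_{x_j}Z_r| \leq 1$. Therefore $u^s$ is a solution on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
Take the $16$ rules of Lemma~\ref{lem:takagi} and add $m-6$ unknowns that occur in no rule. Then $d = 2$, $q = m-4$ and $k = m-2$. Let $\Lambda$ be the Lipschitz constant of the map in Lemma~\ref{lem:takagi}(1). We apply Lemma~\ref{lem:rules} and then Proposition~\ref{prop:realization}. This gives a rational polyhedral cycle $S$ in $\ell^n_\infty$ with $n = m+k+16 = 2m+14$ and
\[
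\Fill_\Z(S) = \Fill_\R(S) = |\Omega| \ .
\]
Let $T$ be an integral current or a real polyhedral chain with $\partial T = S$ and $\bM(T) = |\Omega|$. It has compact support, in the first case by Lemma~\ref{lem:graph}(4). Let $F = (A,Z)$ be its barycenter map. By Proposition~\ref{prop:realization}(b) and Lemma~\ref{lem:takagi}(2), there is a function $\psi$ on $B$ such that
\[
A_2(x,s) = \epsilon\,G(x_2) + \psi(s) \quad \text{on } U \defl (1,4)\times(0,1)\times\operatorname{int}B \ .
\]
So $F$ fails to be differentiable at every point of $U$ at which $x_2$ is a dyadic rational. These points are dense in $U$. In particular $F$ is not PL, and (2) follows from Lemma~\ref{lem:graph}(3).

If $T$ is integral, then $\spt(T)$ is the graph of $F$ by Lemma~\ref{lem:graph}(4). If the graph of a Lipschitz map is a $C^1$-submanifold near a point, its tangent planes there contain no vertical vector, so the map is $C^1$ near that point. Hence the part of $\spt(T)$ over $U$ is an open set as required in (1).
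\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Given an input of the universal machine, apply Lemma~\ref{lem:rules} and Proposition~\ref{prop:realization} to the rules of Lemma~\ref{lem:turing}. Here $d = 5$, $k = 8$ and $p = 28$, so $m = 13$ and $n = 49$. By the uniformity in Lemma~\ref{lem:turing}, the constants in Lemma~\ref{lem:rules}, the number $\epsilon$ and the polyhedron $\Omega$ can be chosen once for all inputs. Thus the cycle $S$ is computable from the input, and $V \defl |\Omega|$ is a fixed rational number.

If the machine does not halt, then $\Fill_\Z(S) = \Fill_\R(S) = V$ by Proposition~\ref{prop:realization}(a). If it halts, the system has no solution on $Q$. Since $\Fill_\R(S)$ is attained by a compactly supported current, Proposition~\ref{prop:realization}(b) and Lemma~\ref{lem:graph} then give
\[
\Fill_\Z(S) \geq \Fill_\R(S) > V \ .
\]
So an algorithm as in the statement would solve the halting problem.
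\end{proof}

\section{A two-dimensional counterexample and comments}

When the norm is at our disposal, the linear inequalities can be built into the faces of its unit ball. No additional variables are needed, and Lipschitz-volume rigidity takes the place of Proposition~\ref{prop:realization}(b).

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Let $Q$, the rules and the map $u = (u_1,u_2)$ be as in Lemma~\ref{lem:takagi}(1). By \eqref{eq:clock}, the clocks are linear combinations of finitely many functions $\varrho_b \defl (h_b)_+$ with $h_b$ affine, $b = 1,\dots,J$. Choose unit vectors $d_b \in \R^2$ with $\partial_{d_b}h_b = 0$. Put $N \defl J+2$ and
\[
U_0 \defl (u_1,u_2,\varrho_1,\dots,\varrho_J) : Q \to \R^N \ .
\]
For a large constant $K$, the following conditions hold almost everywhere:
\begin{itemize}
\item $\partial_{d_b}\varrho_b = 0$ for every $b$.
\item $\partial_i(\ell\circ u) \leq \kappa + K\partial_i\rho$ for every rule $\partial_i(\ell\circ u) \leq \kappa$ with clock $\rho$.
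\end{itemize}
Each of them is a linear condition with constant coefficients on $DU_0\,e$, for a single unit vector $e$. Let $\mathcal K$ be the set of linear maps $L : \R^2 \to \R^N$ that satisfy all these conditions and $\|L\| \leq \Lip(U_0)$. This set is compact and convex, and it contains $DU_0(x)$ for almost all $x$.

Let $X$ be $\R^2\times\R^N$ with the norm whose unit ball is the convex hull of
\[
\{(e,Le) : |e| = 1,\ L \in \mathcal K\} \cup \{(0,z) : |z| \leq 1\} \ .
\]
This hull is compact and symmetric, and it has nonempty interior. The projection $\pi : X \to \R^2$ onto the Euclidean plane is $1$-Lipschitz. Since the Euclidean disk is strictly convex, we have for $|e| = 1$ that
\begin{equation}
\label{eq:face}
\|(e,z)\|_X = 1 \quad \text{if and only if} \quad z \in \mathcal Ke \ .
\end{equation}
Integrating along segments, we see that $x \mapsto (x,U_0(x))$ is an isometric embedding of $Q$. Its graph has mass $|Q|$ for every Finsler volume. The boundary $S$ of this graph is a polygon, because $U_0$ is PL on $\partial Q$.

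Let $T \in \bI_2(X)$ with $\partial T = S$. Then $\pi_\#T = \curr Q$, so the part of $T$ over $Q$ has $\mu$-mass at least $|Q|$. Thus the graph of $U_0$ is a minimizer, and every minimizer $T$ is supported in $\pi^{-1}(Q)$.

By Proposition~\ref{prop:rigidity}, such a $T$ is the graph of a map $U$ for which $x \mapsto (x,U(x))$ is isometric. Moreover $U = U_0$ on $\partial Q$. By \eqref{eq:face}, $DU(x)e \in \mathcal Ke$ for almost all $x$ and each of the finitely many directions $e$ used above. So $U$ satisfies the two conditions listed for $U_0$.

By the first condition, the component $U_{b+2}$ is constant in direction $d_b$. It agrees with $\varrho_b$ on $\partial Q$, and hence on $Q$. The second condition now says that $(U_1,U_2)$ obeys the rules within $Q$. By Lemma~\ref{lem:takagi}(2), $U_1(x) - G(x_2)$ is constant on $[1,4]\times[0,1]$. We conclude as in the proof of Theorem~\ref{thm:irregular}.
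\end{proof}

In this example every minimizer is isometric to a Euclidean square. So Lipschitz-volume rigidity can determine the intrinsic geometry of a minimal filling completely, while its position in the ambient space is necessarily irregular.

Both constructions use flat faces of the unit ball. They say nothing about strictly convex norms.

The bound $m \geq 6$ in Theorem~\ref{thm:irregular} comes from two variables $x$, two unknowns, and the two auxiliary coordinates $A_1$ and $A_k$. We do not know the least dimension in which polyhedral minimizers fail to exist in $\ell^n_\infty$. In particular, the case $m = 2$ remains open. It includes the polygons used in \cite{Z2} to estimate the filling area of the circle.

\end{document}
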